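\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Low-lying Zeros of Elliptic Curves with a Marked Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zeros near the central point in the family of all elliptic curves over $\Q$ with a marked rational point. Assuming the Generalized Riemann Hypothesis, we prove the Katz--Sarnak prediction for the 1-level density, including the extra zero due to the marked point, for test functions with Fourier support in $(-3/5,3/5)$. The largest range previously known to us for a family of positive rank is $(-23/48,23/48)$, which Young obtained for a thinner family. It follows that the average analytic rank in our family is at most $19/6$.

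The proof regards each term of the dual character sum as a binary cubic form and groups the terms by their Hessians. Each group becomes a sum over the primes of a quadratic field, to which Hecke L-functions can be applied.
\end{abstract}
\maketitle

\section{Introduction}
Katz and Sarnak \cite{KS} conjectured that the zeros near the central point in a family of L-functions are distributed like the eigenvalues near $1$ in a classical compact group. For elliptic curves the group is orthogonal. Each independent point of infinite order that exists throughout the family should add one zero at the centre.

The usual test of this conjecture is the 1-level density. The strength of a result is measured by the Fourier support allowed for the test function, since this determines how finely the zeros are resolved. Young \cite{Y} reached support $7/9$ for the family of all elliptic curves, and $23/48$ for the positive rank family $y^2=x^3+ax+b^2$.

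Here we treat the universal family of positive rank, which consists of all elliptic curves with a marked point, and we reach $3/5$. The primes in the explicit formula then run well past the square root of the conductor. As in \cite{Y}, the Generalized Riemann Hypothesis (GRH) is assumed throughout.

\section{Preliminaries}
Let
\[
f(x)=x^4+a_1x^3+a_2x^2+a_3x+a_4,\qquad a_i\in\Z,
\]
have discriminant $\Delta\ne0$. The smooth model $E_f$ of $y^2=f(x)$ has two rational points at infinity. We take one as the origin and call the other the marked point. Every elliptic curve over $\Q$ with a nonzero rational point arises in this way, by Riemann--Roch applied to the sum of that point and the origin.

Let $I,J$ be the usual invariants of $f$, so that $27\Delta=4I^3-J^2$. Then $E_f$ has the Weierstrass equation $y^2=x^3-27Ix-27J$, of discriminant $2^43^{12}\Delta$. Hence the conductor $N_f$ divides $2^43^{12}\Delta$, and every prime $p>3$ with $p\,\|\,\Delta$ divides $N_f$. For $p\nmid 6\Delta$ the trace of Frobenius is
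\begin{equation}\label{eq:ap}
a_p(E_f)=-1-A_f(p),\qquad A_f(p)=\sum_{x\bmod p}\leg{f(x)}{p}.
\end{equation}

We will sometimes complete the square and write
\begin{equation}\label{eq:square}
f(x)=\left(x^2+\tfrac12a_1x+4b_2\right)^2+b_3x+b_4,
\end{equation}
where $b_2=a_2/8-a_1^2/32$, $b_3=a_3-4a_1b_2$ and $b_4=a_4-16b_2^2$. If $a_1$ and $a_2\bmod 8$ are fixed, then $(b_2,b_3,b_4)$ runs over one coset of $\Z^3$ in $(\frac1{64}\Z)^3$. If $b_3=b_4=0$ then $\Delta=0$.

Fix a smooth function $w\ge0$, not identically zero, with compact support in $\{\Delta\neq0\}\subset\R^4$. For large $T$ put
\[
X=T^{12},\qquad w_T(f)=w\left(\frac{a_1}{T},\frac{a_2}{T^2},\frac{a_3}{T^3},\frac{a_4}{T^4}\right),\qquad W_T=\sum_fw_T(f)\asymp T^{10}.
\]
Thus $|\Delta|\asymp X$ on the support of $w_T$. Curves are counted once for each $f$.

By modularity \cite{BCDF}, $L(s,E_f)$ is entire and has a functional equation. Write its nontrivial zeros as $1+i\gamma$. Let $\phi$ be an even Schwartz function whose Fourier transform $\widehat\phi(y)=\int\phi(x)e(-xy)\,dx$ has compact support, where $e(x)=e^{2\pi ix}$. We set
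\[
D(E_f;\phi)=\sum_\gamma\phi\left(\frac{\gamma\log X}{2\pi}\right),\qquad
\mathcal D(\phi,w_T)=\sum_fw_T(f)D(E_f;\phi).
\]

The letter $\eps$ denotes an arbitrarily small positive number, which may change from line to line. A quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A$. The letters $p$ and $\ell$ denote primes. For $0<|m|\le T^{O(1)}$, each of the following is $O(T^\eps)$: the divisor function $\tau(m)$, the product $\prod_{\ell\mid m}C$ for fixed $C$, and the number of integers up to $T^{O(1)}$ composed of primes dividing $m$. We use this without comment, along with Rankin's bound
\begin{equation}\label{eq:rad}
\sum_{s\le Y}\rad(s)^{-a}\ll Y^{1-a+\eps}\qquad(0\le a\le1).
\end{equation}

\section{Summary of Results}
\subsection{Main results}
\begin{theorem}\label{thm:main}
Assume GRH. If $\supp\widehat\phi\subset(-\frac35,\frac35)$, then
\[
\mathcal D(\phi,w_T)=\left[\widehat\phi(0)+\tfrac32\phi(0)+o(1)\right]W_T\qquad\text{as }T\to\infty.
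\]
\end{theorem}

The main term is the orthogonal density $\widehat\phi(0)+\frac12\phi(0)$, plus $\phi(0)$ for the marked point.

\begin{corollary}\label{cor:rank}
Assume GRH. With respect to the weights $w_T$, the average analytic rank of $E_f$ is at most $19/6+o(1)$. A proportion at least $5/18-o(1)$ of the curves have analytic rank $1$, $2$ or $3$.
\end{corollary}

The arithmetic input is the following estimate. It saves a power of $T$ for primes up to $T^{36/5-\eps}$, and $T^{36/5}=X^{3/5}$.

\begin{theorem}\label{thm:primes}
Assume GRH for Dirichlet L-functions and for Hecke L-functions of quadratic fields. Let $V$ be smooth and supported in $[1,2]$. For $2\le P\le T^{36/5}$ we have
\[
\sum_{p>2}V\left(\frac pP\right)\log p\sum_fw_T(f)A_f(p)\ll PT^{10+\eps}\left(P^{5/2}T^{-18}+T^{-1/20}\right).
\]
The implied constant depends on $V$ only through bounds for its derivatives.
\end{theorem}

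\subsection{Earlier work}
Averaging the explicit formula over all elliptic curves goes back to Brumer \cite{Br} and Heath-Brown \cite{HB}. Their work corresponds to supports $5/9$ and $2/3$. Young \cite{Y} obtained $7/9$, and Baier and Zhao \cite{BZ} obtained $7/10$ without GRH for Dirichlet L-functions.

One-parameter families, including those of positive rank, were studied by Michel \cite{Mic}, Silverman \cite{Si} and Miller \cite{Mi}. There the primes run up to the length of the parameter, which for our longest variable is $T^4=X^{1/3}$. For recent work on thinner families see \cite{DDFW} and \cite{Na}. Bhargava and Ho \cite{BH} study the Selmer groups of curves with a marked point.

The closest result to ours is Young's theorem for $y^2=x^3+ax+b^2$, whose support $23/48$ gives average analytic rank at most $165/46=3.58\ldots$. That family is essentially the slice $a_1=a_2=0$ of ours. Theorem \ref{thm:main} concerns the whole family and does not improve the range for the slice. We have also not been able to pass the range $(-1,1)$, which is the main problem left open in \cite{Y}.

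Young applies Poisson summation and reciprocity, and then expands the resulting exponential in Dirichlet characters. We keep this plan but expand in different characters. A term of our dual sum is a binary cubic form which is a multiple of a cube modulo $p$, so its Hessian is $p$ times a small quadratic form $q$. When $q$ is fixed, $p$ is essentially a norm from the quadratic field defined by $q$. This is the classical relation between cubic forms and cubes of ideals, due to Eisenstein; see \cite{Bh}.

Weil's product formula \cite{We} then writes the summand in terms of a small number of Hecke characters of that field. The principal character occurs among them, and it cannot be discarded trivially. We remove most of its contribution by subtracting a truncated von Mangoldt function, as used in \cite{GY}.

\subsection{Structure of the paper}
Section \ref{sec:method} reduces Theorem \ref{thm:main} to Theorem \ref{thm:primes} and an estimate for the conductor. Both are proved in Section \ref{sec:proof}, where the main step is Proposition \ref{prop:field}. The appendix contains the consequence of GRH used in that step.

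\section{General Method of Proof}\label{sec:method}
On GRH, which here includes the symmetric square L-function, the explicit formula reads
\begin{multline}\label{eq:explicit}
D(E_f;\phi)=\widehat\phi(0)\frac{\log N_f}{\log X}+\tfrac12\phi(0)\\
-\sum_{p\nmid6\Delta}a_p(E_f)\,\widehat\phi\left(\frac{\log p}{\log X}\right)\frac{2\log p}{p\log X}+O\left(\frac{\log\log X}{\log X}\right)
\end{multline}
for $f$ in the support of $w_T$; see \cite[(4.25)]{ILS} and \cite[Section 4]{Y}. We insert \eqref{eq:ap} and extend the sum to all $p>3$.

To justify the extension, let $p\mid\Delta$. If $f$ is not a square modulo $p$, then $f\equiv(x-r)^2g(x)$ with $g$ a separable quadratic, and $|A_f(p)|\le2$. Such primes are absorbed by the error term.

Otherwise $|A_f(p)|\le p$, and $p$ divides the nonzero vector $(64b_3,64b_4)$. This forces $p\ll T^4$, and for given $a_1,a_2$ it happens for $O(T^7p^{-2}+T^4p^{-1})$ pairs $(a_3,a_4)$. These primes therefore contribute $O(T^{10}/\log X)$ to $\mathcal D(\phi,w_T)$.

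By the prime number theorem, the term $-1$ in \eqref{eq:ap} contributes $\phi(0)+o(1)$ to \eqref{eq:explicit}. By a smooth dyadic partition and Theorem \ref{thm:primes}, the terms $A_f(p)$ contribute $O(T^{10-\delta})$ to $\mathcal D(\phi,w_T)$, for some $\delta>0$ depending on $\phi$. So Theorem \ref{thm:main} follows from Theorem \ref{thm:primes} and the next lemma.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
\subsection{The Conductor Condition}
\begin{lemma}
We have $\sum_fw_T(f)\log N_f=(1+o(1))W_T\log X$.
\end{lemma}
\begin{proof}
Since $-O(1)\le\log(|\Delta|/N_f)\ll\log T$, we may discard $o(T^{10})$ polynomials. Put $Y=(\log T)^{5/4}$. We claim that only $o(T^{10})$ polynomials have $p^2\mid\Delta$ for some $p>Y$.

For $p>T$ we use the tail estimate of Bhargava, Shankar and Wang \cite{BSW}. It implies that the number of monic integer quartics with $a_i\ll T^i$ whose discriminant is divisible by the square of a prime $p>T$ is $O(T^{10-\delta})$, for some $\delta>0$.

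Now let $Y<p\le T$. As a function of $a_4$, $\Delta$ is a cubic with leading coefficient $256$. The discriminant $d(a_1,a_2,a_3)$ of this cubic is a nonzero polynomial, as one sees from $x^4+x+a_4$. So we may discard the triples with $d=0$. For the other triples, the number of $a_4$ with $p^2\mid\Delta$ is $O(T^4/p^2)$ if $p\nmid d$, and $O(T^4/p)$ if $p\mid d$. The sum over $p$ is $O(T^4Y^{-1}\log T)$, which proves the claim.

For the remaining $f$ we have $\log(|\Delta|/N_f)\le\sum_{p\le Y}v_p(\Delta)\log p$. The condition $p^j\mid\Delta$ puts $a_4$ in at most three classes to a modulus $\gg p^{j/3}$. Hence $v_p(\Delta)$ has average $O(p^{-1/3})$, and the sum has average $O(Y^{2/3})=o(\log T)$.
\end{proof}

\subsection{The Central Estimate}
We now prove Theorem \ref{thm:primes}, leaving two propositions to the next two subsections.

For odd $n>0$ let $\epsilon_n=1$ or $i$ according as $n\equiv1$ or $3\pmod4$, and define
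\[
A_f(n)=\frac{\bar\epsilon_n}{\sqrt n}\sum_{x\bmod n}\ \sum_{\substack{k\bmod n\\(k,n)=1}}\leg kn e\left(\frac{kf(x)}n\right).
\]
For prime $n$ this agrees with \eqref{eq:ap}. Poisson summation in the four coefficients of $f$ gives
\begin{equation}\label{eq:G}
\sum_fw_T(f)A_f(n)=\frac{T^{10}}{\sqrt n}\,G(n),\qquad G(n)=\sum_{h\in\mathcal H(n)}\kappa(h,n)\,\Omega(h/n).
\end{equation}
Here $\mathcal H(n)$ is the set of $h=(h_0,h_1,h_2,h_3)\in\Z^4$ such that $(h_0,n)=1$ and $h\equiv h_0(1,x,x^2,x^3)\pmod n$ for some $x$, and
\begin{align*}
\kappa(h,n)&=\bar\epsilon_n\leg{h_0}ne\left(\frac{h_2^2\,\overline{h_0}}n\right),\\
\Omega(\xi)&=\int_{\R^4}w(t)\,e(T^4\xi_0t_4+T^3\xi_1t_3+T^2\xi_2t_2+T\xi_3t_1)\,dt.
\end{align*}
A bar over an integer denotes its inverse to the relevant modulus.

Put
\[
K=PT^{-4}\le T^{16/5},\qquad Q=PT^{-6}\le T^{6/5},\qquad R=T^{1/2}.
\]
Throughout, $n$ is odd and $P\le n\le2P$. Since $h_0\neq0$, the sum $G(n)$ is negligible unless $P\ge T^{7/2}$, which we now assume. With negligible error we truncate $\Omega$ smoothly, so that
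\begin{equation}\label{eq:box}
h_j\ll KT^{j+\eps}\qquad(0\le j\le3).
\end{equation}

Define $q=(q_1,q_2,q_3)$ by
\begin{equation}\label{eq:q}
h_1^2-h_0h_2=nq_1,\qquad h_1h_2-h_0h_3=nq_2,\qquad h_2^2-h_1h_3=nq_3.
\end{equation}
When $(h_0,n)=1$, we have $h\in\mathcal H(n)$ if and only if $q\in\Z^3$. By \eqref{eq:box}, $q_i\ll QT^{i-1+\eps}$. Direct substitution gives
\begin{equation}\label{eq:rec}
q_1h_2-q_2h_1+q_3h_0=0,\qquad q_1h_3-q_2h_2+q_3h_1=0.
\end{equation}
With $D=q_2^2-4q_1q_3$, it follows that
\begin{equation}\label{eq:syz}
(2q_1h_1-q_2h_0)^2-Dh_0^2=4q_1^3n.
\end{equation}

For given $n$, the pair $(q_1,h_1)$ determines $h_0h_2$, and $(h_0,h_1,h_2)$ determines $h_3$ in the range \eqref{eq:box}. If $h_2=0$ then $q_1$ determines $\pm h_1$. Hence $G(n)\ll(1+Q)KT^{1+\eps}$, and the sum of $|G(n)|$ over proper prime powers is $O(P^{3/2}T^{-1})$. After absorbing $(P/n)^{1/2}$ into $V$, it therefore suffices to prove
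\begin{equation}\label{eq:goal}
\sum_{n\text{ odd}}\Lambda(n)V(n/P)G(n)\ll P^{3/2}T^\eps\left(P^{5/2}T^{-18}+T^{-1/20}\right).
\end{equation}

Write $\Lambda=\Lambda^\sharp+\Lambda^\flat$, where
\[
\Lambda^\sharp(n)=\sum_{d\mid n,\ d\le R}\mu(d)\log(R/d).
\]
Both parts are $O(T^\eps)$.

\begin{proposition}\label{prop:sharp}
We have $\sum_{n\text{ odd}}\Lambda^\sharp(n)V(n/P)G(n)\ll P^{3/2}T^{-2/5+\eps}$.
\end{proposition}

The contribution of $\Lambda^\flat$ is $\sum_q\cS_q$, where
\[
\cS_q=\sum_{n,h}\Lambda^\flat(n)V(n/P)\kappa(h,n)\Omega(h/n)
\]
is taken over odd $n$ and $h\in\mathcal H(n)$ satisfying \eqref{eq:q}. Call $q$ \emph{degenerate} if $D$ is a square, possibly zero. This includes the case $q_1=0$.

\begin{proposition}\label{prop:field}
Let $q$ be nondegenerate. Put $c=\gcd(q_1,q_2,q_3)$ and $\sigma=\max_i|q_i|/(QT^{i-1})$. Then
\[
\cS_q\ll T^\eps c^{3/2}\Bigg(\frac{P^{1/2}Q}{|q_1|^{1/2}}+\frac{P}{R^{1/2}QT\sigma^2}\prod_{\ell\mid q_1,\ \ell\nmid q_2}\ell^{-1/2}\Bigg).
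\]
\end{proposition}

We sum this bound over $q$, noting that $c\le|q_1|\ll QT^\eps$. The first term gives
\[
\ll T^\eps P^{1/2}Q^{7/2}T^3\sum_cc^{-3/2}\ll P^4T^{-18+\eps}.
\]
This is the first term in \eqref{eq:goal}, and it is the source of the exponent $3/5$.

For the second term write $q=cq'$. Fix $c$ and a dyadic range $\sigma Q/c\asymp Y$, where $1\le Y\ll T^\eps Q/c$. Then $q_i'\ll YT^{i-1}$. If $q_2'\ne0$, split off the part of $q_1'$ composed of primes dividing $cq_2'$, and apply \eqref{eq:rad} to the rest. This shows that the sum of the product over $q_1'$ is $O(T^\eps Y^{1/2})$. There are $O(Y^2T^2)$ triples with $q_2'=0$. So the sum of the product over all $q'$ in the range is $O(Y^{5/2}T^{3+\eps})$, and the second term contributes
\[
\ll\frac{PT^\eps}{R^{1/2}QT}\sum_c\sum_Yc^{3/2}\frac{Q^2}{c^2Y^2}\,Y^{5/2}T^3\ll\frac{PQ^{3/2}T^{2+\eps}}{R^{1/2}}\ll P^{3/2}T^{-1/20+\eps}.
\]
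The next lemma completes the proof of \eqref{eq:goal}.

\begin{lemma}
The degenerate $q$ contribute $O(P^{3/2}T^{-1/5+\eps})$ to $\sum_q\cS_q$.
\end{lemma}
\begin{proof}
In the first three cases we simply count the pairs $(n,h)$. If $q_1\ne0$, then $h$ is determined by $q$, $h_0$ and $y=2q_1h_1-q_2h_0$, and $q$ is determined by $q_1,q_2,D$.

\textbf{Case 1:} $q_1\ne0$ and $D=s^2>0$. By \eqref{eq:syz}, $(y-sh_0)(y+sh_0)=4q_1^3n$. So $(q_1,n)$ leaves $O(T^\eps)$ choices for $(y,s,h_0)$. Choosing $q_2$ freely, we get
\[
\ll PQ^2T^{1+\eps}=P^3T^{-11+\eps}\le P^{3/2}T^{-1/5+\eps}
\]
pairs.

\textbf{Case 2:} $q_1\ne0$ and $D=0$. Now $q_1n$ is a square, so there are $O(T^\eps QP^{1/2})$ choices for $(q_1,n,y)$. Choosing $h_0$ and $q_2$ freely, we get $\ll Q^2P^{1/2}KT^{1+\eps}\ll P^{3/2}T^{-3/5+\eps}$ pairs.

\textbf{Case 3:} $q_1=0$ and $q_2\ne0$. The equation $h_0h_2=h_1^2$ has $O(KT^{1+\eps})$ solutions with $h_0\ne0$. There are $O(KT^{3+\eps})$ choices for $h_3$, and $n$ divides the nonzero integer $h_1h_2-h_0h_3$. We get $\ll P^2T^{-4+\eps}\ll P^{3/2}T^{-2/5+\eps}$ pairs.

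\textbf{Case 4:} $q_1=q_2=0$. Then $h=t(u^3,u^2v,uv^2,v^3)$ with $t\ne0$, $u\ge1$ and $(u,v)=1$. Put $z=\max(u,|v|/T)$, so that $t\ll T^\eps Kz^{-3}$ and $z\ll T^\eps K^{1/3}$. By reciprocity,
\[
\kappa(h,n)=\leg{tu}n\bar\epsilon_n\,e\left(\frac{-tv^4\bar n}u\right)e\left(\frac{tv^4}{un}\right).
\]
The last factor has total variation $O(T^\eps z)$ on $[P,2P]$. We expand the two middle factors in characters modulo $4u$. By Parseval and Cauchy's inequality, the coefficients have absolute sum $O(u^{1/2})$.

The product of such a character with $(tu/\cdot)$ can be principal only if $|t|$ is a square times a divisor of $2u$. There are $O(T^\eps K^{1/2}z^{-3/2})$ such $t$, and for these we bound the sum over $n$ by $PT^\eps$.

For the other $t$ we have nonprincipal characters to moduli $O(T^\eps K)$. We use GRH for $\Lambda$ and the P\'olya--Vinogradov inequality for $\Lambda^\sharp$. Since $RK^{1/2}\le P^{1/2}$, the sum over $n$ is $O(T^\eps z^{3/2}P^{1/2})$.

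There are $O(Z^2T)$ pairs $(u,v)$ with $z\asymp Z$. The total is therefore
\[
\ll T^{1+\eps}\left(PK^{2/3}+P^{1/2}K^{7/6}\right)\ll P^{3/2}K^{1/6}T^{-1+\eps}\ll P^{3/2}T^{-7/15+\eps}.\qedhere
\]
\end{proof}

\subsection{A Character Sum over a Quadratic Field}
We prove Proposition \ref{prop:field}. We may assume $\sigma\ll T^\eps$, since otherwise $\cS_q=0$.

Let $\theta$ be a root of $q_1\theta^2-q_2\theta+q_3=0$, and let $F=\Q(\theta)$. Write $d_F$ for its discriminant and $r_F$ for the residue of $\zeta_F$ at $1$. For a place $v$ of $\Q$ put $F_v=F\otimes\Q_v$. On elements of $F_v$, a bar denotes conjugation. Let $S$ be the set of primes dividing $2q_1D$.

\medskip
\textbf{Step 1: the lattice.} The rational solutions of \eqref{eq:rec} are $h_j=\Tr(\beta\theta^j)$ with $\beta\in F$. We define $h_4$ by the same formula, so that $q_1h_4=q_2h_3-q_3h_2$. Every $\beta$ satisfies \eqref{eq:q}, with
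\begin{equation}\label{eq:n}
n=-\frac{D\Nm\beta}{q_1^3},\qquad\text{and we have}\qquad h_0h_4-h_2^2=-\frac{nq_2^2}{q_1}.
\end{equation}
Both identities follow from $h_0h_{2j}-h_j^2=(\theta^j-\bar\theta^j)^2\Nm\beta$. We regard $n$ and the $h_j$ as functions of $\beta$, also on $F_v$.

The condition $h\in\Z^4$ says that $\beta$ lies in the trace dual $L$ of $(\Z+\Z\theta)^3$. Put
\[
\cO=\Z[q_1\theta],\qquad \cO'=\Z[q_1\theta/c].
\]
These orders have discriminants $D$ and $D/c^2$. The lattice $\Z+\Z\theta$ is an invertible $\cO'$-ideal of norm $c/|q_1|$. Hence $L=(c/\sqrt D)(\Z+\Z\theta)^{-3}$ is invertible, of norm $|q_1|^3/(c|D|)$. So $L_\ell=\lambda\cO'_\ell$ for some $\lambda\in F_\ell^\times$, and for $\beta=\lambda\alpha$ we have
\begin{equation}\label{eq:val}
v_\ell(\Nm\alpha)=v_\ell(cn).
\end{equation}
For $\ell\notin S$ we have $L_\ell=\cO_{F,\ell}$.

Let $c_\ell$ be the $\ell$-part of $c$. We claim that
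\begin{equation}\label{eq:orbits}
\#\left(\{\beta\in L_\ell:v_\ell(n)=j\}/\cO_\ell^\times\right)\le8c_\ell^{3/2}\ell^{j/2}\qquad(j\ge0).
\end{equation}
Give $\cO'_\ell$ additive measure $1$. In the basis $1,\,q_1\theta/c$, the norm is a monic quadratic in the first coordinate. So the set of $\alpha$ with $c_\ell\ell^j\mid\Nm\alpha$ has measure at most $2(c_\ell\ell^j)^{-1/2}$. Each orbit in question has measure at least $(c_\ell\ell^j)^{-1}(4c_\ell)^{-1}$. This proves \eqref{eq:orbits}.

\medskip
\textbf{Step 2: factoring the summand.} Let $\psi=\prod_v\psi_v$ be the character of the adeles of $\Q$ which is trivial on $\Q$ and has $\psi_\infty(x)=e(-x)$. Let $\gamma_v$ be the associated Weil index of nondegenerate quadratic forms \cite{We}, and write $\gamma_v(a)$ for the index of $ax^2$. We use the following standard properties.
\begin{itemize}
\item The index has modulus $1$, depends only on the isometry class, and is multiplicative on orthogonal sums.
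\item For a form over $\Q$ we have $\prod_v\gamma_v=1$.
\item For odd $\ell$, a unit $a$ and $j\ge0$,
\[
\gamma_\ell(a\ell^{-j})=\ell^{-j/2}\sum_{x\bmod\ell^j}\psi_\ell(ax^2\ell^{-j})=\epsilon_{\ell^j}\leg a\ell^j.
\]
\end{itemize}

For $\beta\in F_v^\times$ define
\[
\rho_v(\beta)=\gamma_v\left(x\mapsto-\Tr(\beta x^2)/n\right)\psi_v(h_4/n),
\]
where the quadratic form is on $F_v$. Then $\prod_v\rho_v(\beta)=1$ for $\beta\in F^\times$. If $h_0\ne0$, completing the square shows that the form is isometric to $\langle-h_0/n,\ q_1/h_0\rangle$. Together with \eqref{eq:n}, this gives
\[
\rho_\ell(\beta)=\gamma_\ell\left(\frac{-h_0}n\right)\psi_\ell\left(\frac{h_2^2}{h_0n}\right)\cdot\gamma_\ell\left(\frac{q_1}{h_0}\right)\psi_\ell\left(\frac{-q_2^2}{q_1h_0}\right).
\]
For a term of $\cS_q$, the product over $\ell\mid n$ of the first two factors is exactly $\kappa(h,n)$.

Accordingly, for $\beta\in L_\ell$ with $n\in\Z_\ell\setminus\{0\}$ we put
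\begin{equation}\label{eq:Phi}
\Phi_\ell(\beta)=\begin{cases}
\overline{\rho_\ell(\beta)}&\text{if }\ell\nmid n,\\
\overline{\gamma_\ell(q_1/h_0)}\ \psi_\ell\left(q_2^2/(q_1h_0)\right)&\text{if }\ell\nmid2h_0.
\end{cases}
\end{equation}
The two formulas agree when both apply. In all other cases we put $\Phi_\ell(\beta)=0$. Finally let
\[
\Phi_\infty(\beta)=\overline{\rho_\infty(\beta)}\,V(n/P)\,\Omega(h/n).
\]
The product formula now gives
\begin{equation}\label{eq:adelic}
\cS_q=\sum_{\beta\in F^\times}\Lambda^\flat(n)\prod_v\Phi_v(\beta).
\end{equation}

Suppose that $\beta\in L_\ell$, $\ell\mid n$ and $\ell\nmid q_1$. If $\ell\mid h_0$, then \eqref{eq:q} and \eqref{eq:rec} show that $\ell$ divides every $h_j$. So in this situation
\begin{equation}\label{eq:prim}
\ell\nmid h_0\iff\beta\notin\ell L_\ell.
\end{equation}
It follows that for $\ell\notin S$, the function $\Phi_\ell$ on $F_\ell^\times$ is the characteristic function of $\cO_{F,\ell}\setminus\ell\cO_{F,\ell}$.

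\medskip
\textbf{Step 3: invariance at the primes of $S$.} The lattice $\mathfrak a=q_1\Z+q_1\theta\Z$ is an ideal of $\cO$ of index $|q_1|$. For $\ell\in S$, let $U'_\ell$ be the group of $u\in\cO_\ell^\times\cap(1+\mathfrak a_\ell)$ which are squares in $\cO_{F,\ell}^\times$. We claim that $\Phi_\ell(u\beta)=\Phi_\ell(\beta)$ for $u\in U'_\ell$.

Multiplication by $u$ preserves $L_\ell$ and $v_\ell(n)$, and it replaces $\beta/n$ by $\bar u^{-1}\beta/n$. Suppose first that $\ell\nmid n$. The Weil index does not change, because $\bar u$ is a square. Write $\bar u^{-1}=1+xq_1+yq_1\bar\theta$ with $x,y\in\Z_\ell$. Then $h_4/n$ changes by $(xq_1h_4+yq_3h_3)/n$, which lies in $\Z_\ell$.

Suppose next that $\ell\mid n$. If $\ell\mid q_1$, then $\Phi_\ell$ depends only on $h_0\bmod q_1\Z_\ell$, which $u$ preserves. If $\ell\nmid q_1$, the claim follows from \eqref{eq:prim}. This proves the claim.

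Put $U=\prod_{\ell\in S}\cO_\ell^\times$ and $U'=\prod_{\ell\in S}U'_\ell$. Normalize Haar measure on $F_S^\times=\prod_{\ell\in S}F_\ell^\times$ so that $\prod_{\ell\in S}\cO_{F,\ell}^\times$ has volume $1$. The squares have index at most $16$ in $\cO_{F,\ell}^\times$, so
\begin{equation}\label{eq:index}
[U:U']\ll T^\eps|q_1|,\qquad\vol(U)\ll T^\eps|d_F/D|^{1/2}.
\end{equation}
Also $U'$ contains all units congruent to $1$ modulo $8q_1D$.

\medskip
\textbf{Step 4: the archimedean factor.} Put $\iota=(2q_1\theta-q_2)/|D|^{1/2}$. On $F_\infty^\times$ we use the local coordinates $\beta\exp(s_1+s_2\iota)$ and the Haar measure $ds_1ds_2$. Introduce the scaled quantities
\[
\eta_j=\frac{h_j}{KT^j},\qquad\sigma_i=\frac{q_i}{QT^{i-1}},\qquad\vartheta=\frac{|D|^{1/2}}{QT}\ll\sigma.
\]
On the support $B$ of $\Phi_\infty$ we have $n\asymp P$, $\eta_0,\dots,\eta_3\ll T^\eps$ and $\eta_4\ll T^\eps\sigma/|\sigma_1|$. Apart from the locally constant factor $\bar\gamma_\infty$, the function $\Phi_\infty$ is $e(P\eta_4/n)$ times a function of $\eta_0,\dots,\eta_3$ and $n/P$ with bounded derivatives.

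We have $\partial_{s_1}\eta_j=\eta_j$, $\partial_{s_1}n=2n$, $\partial_{s_2}n=0$, and
\begin{equation}\label{eq:flow}
\vartheta\,\partial_{s_2}\eta_j=2\sigma_1\eta_{j+1}-\sigma_2\eta_j=\sigma_2\eta_j-2\sigma_3\eta_{j-1}.
\end{equation}
Use the first expression for $j=0$ and the second for $j\ge1$. This gives $\partial_{s_1}^a\partial_{s_2}^b\Phi_\infty\ll Y_1^aY_2^b$, where
\[
Y_1=T^\eps\sigma/|\sigma_1|\ge1,\qquad Y_2=Y_1\sigma/\vartheta\ge1.
\]

By \eqref{eq:flow}, the Jacobians of $(\eta_0,\eta_1)$, $(\eta_0,\eta_3)$ and $(\eta_2,\eta_3)$ with respect to $(s_1,s_2)$ are $-2n/(P\vartheta)$ times $\sigma_1^2$, $\sigma_2^2-\sigma_1\sigma_3$ and $\sigma_3^2$ respectively. One of these three numbers has absolute value $\gg\sigma^2$, and the corresponding pair is a system of linear coordinates on $F_\infty$. Therefore
\begin{equation}\label{eq:volB}
\vol(B)\ll T^\eps\frac{\vartheta}{\sigma^2},\qquad\vol(B)\,Y_1Y_2\ll T^\eps\frac{Q^2}{q_1^2}.
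\end{equation}

On $B$, both conjugates of $\beta$ have absolute value between $T^{-O(1)}$ and $T^{O(1)}$. Hence $BB^{-1}$ contains only $O(\log T)$ units of $\cO_F$.

\medskip
\textbf{Step 5: expansion in Hecke characters.} Split \eqref{eq:adelic} according to the coset $C$ of $U$ in $F_S^\times$ containing $\beta$. The $S$-part $\nu\le2P$ of $n$ is constant on $C$. There are $O(T^\eps)$ values of $\nu$. By \eqref{eq:orbits}, each value arises from $O(T^\eps c^{3/2}\nu^{1/2})$ cosets. Let $\Phi_C$ be the restriction of $\prod_{\ell\in S}\Phi_\ell$ to $C$.

Let $\mathcal I$ be the group of fractional ideals of $F$ prime to $S$, with counting measure. Then $F^\times$ is a discrete subgroup of $\mathcal J=F_\infty^\times\times F_S^\times\times\mathcal I$. The dual of $\mathcal J/F^\times$ is the group of unitary Hecke characters unramified outside $S$; let $d\chi$ be its Plancherel measure. By Poisson summation, the contribution of $C$ is
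\begin{equation}\label{eq:poisson}
\int\widehat\Phi_\infty(\chi)\,\widehat\Phi_C(\chi)\,\mathcal B_\nu(\chi)\,d\chi.
\end{equation}
Here $\widehat\Phi(\chi)=\int\Phi\chi$, and
\begin{equation}\label{eq:B}
\mathcal B_\nu(\chi)=\sum_\fn\Lambda^\flat(\nu\Nm\fn)\,V_0\left(\frac{\nu\Nm\fn}P\right)\chi(\fn).
\end{equation}
The sum is over integral ideals prime to $S$ and not divisible by any rational prime. The function $V_0$ is smooth, supported in $[\frac12,3]$, and equal to $1$ on $[1,2]$.

By Step 3, only characters trivial on $U'$ occur in \eqref{eq:poisson}. Their conductors divide $8q_1D$. Define $t_1,t_2$ by $\chi(\exp(s_1+s_2\iota))=\exp(it_1s_1+it_2s_2)$. We claim that for $Z_1,Z_2\ge1$,
\begin{equation}\label{eq:count}
\operatorname{meas}\{\chi:\ \chi|_{U'}=1,\ |t_1|\le Z_1,\ |t_2|\le Z_2\}\ll\frac{Z_1Z_2}{\vol(U')}.
\end{equation}

To prove this, consider the subset
\[
\{\exp(s_1+s_2\iota):|s_j|\le1/(10Z_j)\}\times U'\times\{(1)\}
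\]
of $\mathcal J$. Its volume is $m\asymp\vol(U')/(Z_1Z_2)$. It injects into $\mathcal J/F^\times$, because an algebraic integer all of whose conjugates are at distance less than $1$ from $1$ equals $1$. The Fourier transform of its characteristic function is $\gg m$ on the characters in \eqref{eq:count}. By Plancherel's formula their measure is $O(1/m)$, as claimed.

By Step 4 and \eqref{eq:count}, we may restrict \eqref{eq:poisson} to $|t_j|\le T^\eps Y_j$ with negligible error. Regard $\Phi_\infty\Phi_C$ as a function on $\mathcal J$ supported over the unit ideal. Each orbit of $F^\times$ meets its support in $O(\log T)$ points, so Plancherel's formula gives
\[
\int|\widehat\Phi_\infty\widehat\Phi_C|^2\,d\chi\ll\vol(B)\vol(U)\log T.
\]
Now apply Cauchy's inequality with \eqref{eq:index}, \eqref{eq:volB} and \eqref{eq:count}. Over the restricted range we obtain
\[
\int|\widehat\Phi_\infty\widehat\Phi_C|\,d\chi\ll T^\eps\big([U:U']\vol(B)Y_1Y_2\big)^{1/2}\ll\frac{T^\eps Q}{|q_1|^{1/2}}.
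\]

In this range Lemma \ref{lem:hecke} gives $\mathcal B_\nu(\chi)=M_\nu(\chi)+O(T^\eps(P/\nu)^{1/2})$. Summed over all cosets $C$, the error term contributes $O(T^\eps c^{3/2}P^{1/2}Q|q_1|^{-1/2})$. This is the first term of the proposition.

\medskip
\textbf{Step 6: the principal characters.} The term $M_\nu(\chi)$ vanishes unless $\chi$ is a power $|\cdot|^{it}$ of the idele norm. By the class number formula, $d\chi\asymp dt/(r_F|d_F|^{1/2})$ on this line. Such characters are constant on $C$. Let $\mu_C$ be the mean value of $\Phi_C$ on $C$. By Lemma \ref{lem:hecke}, \eqref{eq:index} and \eqref{eq:volB}, the terms $M_\nu$ contribute
\begin{equation}\label{eq:principal}
\ll\frac{PT^\eps\vol(B)\vol(U)}{R^{1/2}|d_F|^{1/2}}\,\Sigma\ll\frac{PT^\eps}{R^{1/2}QT\sigma^2}\,\Sigma,\qquad\Sigma=\sum_C|\mu_C|\frac{\rad(\nu)^{1/2}}{\nu}.
\end{equation}
If we drop the condition $\nu\le2P$, then $\Sigma$ factors over $\ell\in S$. By \eqref{eq:orbits}, each factor is $O(c_\ell^{3/2})$.

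Suppose that $\ell\mid q_1$ and $\ell\nmid2q_2$. Then $\ell\nmid cD$ and $\cO_\ell=\cO'_\ell\cong\Z_\ell^2$. By \eqref{eq:val} there are $j+1$ orbits with $v_\ell(n)=j$. Those with $j\ge1$ contribute $O(\ell^{-1/2})$.

On the orbit with $j=0$, the number $h_0$ is a unit. Indeed, $\ell\mid h_0$ would give $\ell\mid h_1$ and then $\ell\mid nq_2$, by \eqref{eq:q}. So the second formula in \eqref{eq:Phi} applies. Average it over the multiples $u^{-1}\beta$ with $u\in\Z_\ell^\times$, and put $v=v_\ell(q_1)$. Up to a factor of modulus $1$, we get the mean of $(u/\ell)^v\psi_\ell(au\ell^{-v})$ for some unit $a$. This mean has absolute value $\sqrt\ell/(\ell-1)$ if $v=1$, and it vanishes if $v\ge2$.

Hence
\[
\Sigma\ll T^\eps c^{3/2}\prod_{\ell\mid q_1,\ \ell\nmid q_2}\ell^{-1/2},
\]
and \eqref{eq:principal} gives the second term of Proposition \ref{prop:field}. \qed

\subsection{The Truncated von Mangoldt Function}
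We prove Proposition \ref{prop:sharp}, using a second formula for $G(n)$.

Fix $a_1\ll T$ and $a_2\bmod8$, and use the coordinates \eqref{eq:square}. Powers of $2$ in denominators are inverted modulo $n$. For integers $l,m,k$, consider
\[
\frac1{n^3}\sum_{b_2,b_3,b_4\bmod n}A_f(n)\,e\left(-\frac{lb_2+mb_3+kb_4}n\right).
\]
The sum over $b_4$ vanishes unless $(k,n)=1$, and it picks out this $k$ in the definition of $A_f(n)$. The sum over $b_3$ then gives $x\equiv m\bar k$. The sum over $b_2$ is a quadratic Gauss sum, which cancels the factor $\bar\epsilon_n(k/n)$. The result is
\[
\frac1n\,e\left(\frac{M\,\overline{64k^2}}n\right),\qquad M=l\left((4m+a_1k)^2-kl-a_1^2k^2\right).
\]

Poisson summation over the coset containing $(b_2,b_3,b_4)$, together with \eqref{eq:G}, now gives
\begin{equation}\label{eq:G2}
G(n)=\frac1{T\sqrt n}\sum_{\substack{a_1\ll T\\a_2\bmod8}}\ \sum_{\substack{l,m,k\\(k,n)=1}}e\left(\frac{M\,\overline{64k^2}}n+\frac{j\bar n}{64}\right)w^*\left(\frac{lT^2}n,\frac{mT^3}n,\frac{kT^4}n\right).
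\end{equation}
The integer $j$ comes from the coset and does not depend on $n$. The function $w^*$ is the Fourier transform of the weight in the scaled variables $b_i/T^i$. It is a Schwartz function, uniformly in $a_1$.

The terms with $l=0$ amount to replacing the sum over $b_2$ by an integral, and $A_f(n)$ by its mean over $b_2\bmod n$. This mean is the Ramanujan sum $c_n(64b_4)$ if $n\mid64b_3$, and it is zero otherwise. Since $n\ge T^{7/2}$, we must have $b_3=0$. The support of $w$ then forces $b_4\ne0$. As $|c_n(y)|\le(n,y)$, these terms contribute $O(T^{7+\eps})$ to $\sum_fw_T(f)A_f(n)$. Their contribution to the sum in the proposition is therefore $O(P^{3/2}T^{-3+\eps})$.

In the other terms we may assume
\[
0<|l|\le H:=KT^{2+\eps},\qquad m\ll KT^{1+\eps},\qquad0<|k|\ll KT^\eps.
\]
Then $M\ll T^\eps K^2P$. By reciprocity, the exponential in \eqref{eq:G2} equals
\[
e\left(-\frac{(M-jk^2)\bar n}{64k^2}\right)e\left(\frac M{64k^2n}\right).
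\]
Insert the definition of $\Lambda^\sharp$, and write $n=dn'$ with $d\le R$ and $(d,2k)=1$. Apply Poisson summation in $n'$ modulo $64k^2$. Each derivative of the smooth factor costs $O(T^\eps K^2d/(k^2P))$. Since $K^2R/P\le T^{-3/10}$, all nonzero frequencies are negligible.

The zero frequency contains the Ramanujan sum $c_{64k^2}(M-jk^2)$, which is $O((M,k^2))$. It also contains an integral over $n$, which is negligible unless $M\ll T^\eps k^2P$. So the terms with $l\ne0$ contribute
\begin{equation}\label{eq:gcd}
\ll T^\eps P^{1/2}\max_{a_1}\sum_k\frac1{k^2}\sum_{0<|l|\le H}\ \sum_{m:\ M\ll T^\eps k^2P}(M,k^2).
\end{equation}

Fix $a_1,k,l$ and put $y=4m+a_1k$. The condition on $M$ confines $y$ to two intervals of length $\ll Z:=T^\eps|k|(P/|l|)^{1/2}$. With $g_1=(l,k^2)$ we have
\[
(M,k^2)=g_1g_2,\qquad g_2=(y^2-kl,\ k^2/g_1).
\]
For a given value of $g_2$, let $s$ be the largest integer with $s^2\mid(kl,g_2)$. The solutions of $y^2\equiv kl\pmod{g_2}$ lie in $O(\tau(g_2))$ classes modulo $g_2/s$. So this value of $g_2$ contributes $O(T^\eps(g_1g_2+g_1sZ))$ to the sum over $m$.

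We bound the two terms separately. Let $\ell^v\,\|\,k$ with $v\ge1$. Then $2v_\ell(s)\le v$ if $\ell\nmid l$, and $2v_\ell(s)\le2v-1$ if $\ell\mid l$. Hence $s\le|k|/\rad(k)$.

Next let $k_1$ be the product of the primes that divide $k$ exactly once. If $\ell\mid k_1$ and $\ell\nmid l$, then $\ell^2$ cannot divide $y^2-kl$. Hence $g_1g_2\le k^2(l,k_1)/k_1$.

Summing over $l$, we find that \eqref{eq:gcd} is
\[
\ll T^\eps P^{1/2}\sum_k\left(\frac H{k_1}+\frac{(PH)^{1/2}}{\rad(k)}\right)\ll T^\eps P^{1/2}\left(HK^{1/2}+(PH)^{1/2}\right).
\]
Here we used \eqref{eq:rad} and the fact that $|k|/k_1$ is squarefull. The last expression is $\ll P^{3/2}T^\eps(K^{1/2}T^{-2}+T^{-1})$. Since $K\le T^{16/5}$, Proposition \ref{prop:sharp} follows. \qed

\medskip
This completes the proofs of Theorems \ref{thm:primes} and \ref{thm:main}.

\subsection{Proof of Corollary \ref{cor:rank}}
Let $\phi$ be the square of the Fourier transform of an even smooth function $g\ge0$ with integral $1$ and support in $(-\frac3{10},\frac3{10})$. Then $\phi\ge0$ and $\phi(0)=1$. We can make $\widehat\phi(0)=\int g^2$ arbitrarily close to $5/3$. On GRH the analytic rank of $E_f$ is at most $D(E_f;\phi)$. So by Theorem \ref{thm:main} its average is at most $\frac53+\frac32+o(1)=\frac{19}6+o(1)$.

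If the marked point is torsion, its order is at most $12$ by Mazur's theorem \cite{Ma}. This confines $(a_1,\dots,a_4)$ to a proper subvariety, so it happens for $o(T^{10})$ polynomials. For all other $f$ the group $E_f(\Q)$ is infinite, and $L(1,E_f)=0$ by Kolyvagin's theorem \cite{Ko}. If a proportion $\alpha$ of the curves have analytic rank $1$, $2$ or $3$, it follows that $\alpha+4(1-\alpha)\le\frac{19}6+o(1)$. Hence $\alpha\ge\frac5{18}-o(1)$. \qed

\appendix
\section{A Sum of Hecke Characters}
\begin{lemma}\label{lem:hecke}
In the notation of \eqref{eq:B}, suppose that the conductor and the archimedean parameters of $\chi$ are at most $T^{O(1)}$. On GRH,
\[
\mathcal B_\nu(\chi)=M_\nu(\chi)+O\left(T^\eps(P/\nu)^{1/2}\right).
\]
Here $M_\nu(\chi)=0$ unless $\chi(\fn)=(\Nm\fn)^{-it}$ for some real $t$. In that case
\[
M_\nu(\chi)\ll\frac{T^\eps r_FP}{R^{1/2}(1+|t|)^2}\,\frac{\rad(\nu)^{1/2}}\nu.
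\]
\end{lemma}
\begin{proof}
Put $g_z(n)=\prod_{\ell\mid n}(1-\ell^{-z})$. Then $\Lambda^\sharp(n)$ is the integral of $g_z(n)R^z/(2\pi iz^2)$ along $\Re z=1$. For $n>1$ the residue of $g_z(n)R^z/z^2$ at $z=0$ is $\Lambda(n)$. Therefore
\[
\Lambda^\flat(n)=-\frac1{2\pi i}\int_{(-\eps)}g_z(n)R^z\,\frac{dz}{z^2}.
\]
With $\widetilde V_0$ the Mellin transform of $V_0$, we get
\[
\mathcal B_\nu(\chi)=-\frac1{(2\pi i)^2}\int_{(-\eps)}\int_{(2)}\widetilde V_0(s)\left(\frac P\nu\right)^sR^zg_z(\nu)\sum_\fn\frac{g_z(\Nm\fn)\chi(\fn)}{(\Nm\fn)^s}\,\frac{ds\,dz}{z^2}.
\]

The sum over $\fn$ is an Euler product over the split primes $\ell\notin S$. If $\ell=\mathfrak l_1\mathfrak l_2$ and $x_i=\chi(\mathfrak l_i)\ell^{-s}$, the factor at $\ell$ is
\[
1+(1-\ell^{-z})\left(\frac{x_1}{1-x_1}+\frac{x_2}{1-x_2}\right).
\]
So the sum equals $\mathcal E(s,z)L(s,\chi)/L(s+z,\chi)$ for an Euler product $\mathcal E$. In the region $\Re z\le0$, $\Re(s+z)\ge\frac12+\eps$, the factors of $\mathcal E$ are $1+O(\ell^{-1-2\eps})$ for $\ell\notin S$ and $O(1)$ for $\ell\in S$. Thus $\mathcal E$ is holomorphic and $O(T^\eps)$ there.

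On GRH, $L(s,\chi)$ and $1/L(s,\chi)$ are $O((T|s|)^\eps)$ to the right of $\Re s=\frac12+\eps$, apart from the pole of the former; see \cite[Section 5.7]{IK}. Move the $s$-contour to $\Re s=\frac12+2\eps$. The new integral is $O(T^\eps(P/\nu)^{1/2})$.

We cross a pole only if $\chi(\fn)=(\Nm\fn)^{-it}$. It lies at $s=1-it$ and contributes
\[
M_\nu(\chi)=-r_F\widetilde V_0(1-it)\left(\frac P\nu\right)^{1-it}\frac1{2\pi i}\int_{(-\eps)}\frac{R^zg_z(\nu)\mathcal E(1-it,z)}{\zeta_F(1+z)}\,\frac{dz}{z^2}.
\]
Move the $z$-contour to $\Re z=-\frac12+\eps$, where $g_z(\nu)\ll T^\eps\rad(\nu)^{1/2}$. This gives the stated bound.
\end{proof}

\begin{thebibliography}{DDFW}
\bibitem[BZ]{BZ} S. Baier and L. Zhao, \emph{On the low-lying zeros of Hasse--Weil L-functions for elliptic curves}, Adv. Math. 219 (2008).
\bibitem[Bh]{Bh} M. Bhargava, \emph{Higher composition laws I}, Ann. of Math. 159 (2004).
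\bibitem[BH]{BH} M. Bhargava and W. Ho, \emph{On average sizes of Selmer groups and ranks in families of elliptic curves having marked points}, preprint, 2022.
\bibitem[BSW]{BSW} M. Bhargava, A. Shankar and X. Wang, \emph{Squarefree values of polynomial discriminants I}, Invent. Math. 228 (2022).
\bibitem[BCDT]{BCDF} C. Breuil, B. Conrad, F. Diamond and R. Taylor, \emph{On the modularity of elliptic curves over $\Q$}, J. Amer. Math. Soc. 14 (2001).
\bibitem[Br]{Br} A. Brumer, \emph{The average rank of elliptic curves I}, Invent. Math. 109 (1992).
\bibitem[DDFW]{DDFW} C. David, L. Devin, A. Fazzari and E. Waxman, \emph{Average analytic rank for the L-functions of the elliptic curves $y^2=x^3-dx$}, arXiv:2608.06286.
\bibitem[GY]{GY} D. A. Goldston and C. Y. Y\i ld\i r\i m, \emph{Higher correlations of divisor sums related to primes I}, Integers 3 (2003).
\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The average analytic rank of elliptic curves}, Duke Math. J. 122 (2004).
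\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.
\bibitem[ILS]{ILS} H. Iwaniec, W. Luo and P. Sarnak, \emph{Low lying zeros of families of L-functions}, Publ. Math. IH\'ES 91 (2000).
\bibitem[KS]{KS} N. Katz and P. Sarnak, \emph{Zeroes of zeta functions and symmetry}, Bull. Amer. Math. Soc. 36 (1999).
\bibitem[Ko]{Ko} V. A. Kolyvagin, \emph{Euler systems}, in The Grothendieck Festschrift II, Birkh\"auser, 1990.
\bibitem[Ma]{Ma} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES 47 (1977).
\bibitem[Mic]{Mic} P. Michel, \emph{Rang moyen de familles de courbes elliptiques et lois de Sato--Tate}, Monatsh. Math. 120 (1995).
\bibitem[Mi]{Mi} S. J. Miller, \emph{One- and two-level densities for rational families of elliptic curves}, Compos. Math. 140 (2004).
\bibitem[Na]{Na} F. Naccarato, \emph{On elliptic curves with prescribed analytic rank at least $2$}, arXiv:2611.21447.
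\bibitem[Si]{Si} J. H. Silverman, \emph{The average rank of an algebraic family of elliptic curves}, J. Reine Angew. Math. 504 (1998).
\bibitem[We]{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964).
\bibitem[Y]{Y} M. P. Young, \emph{Low-lying zeros of families of elliptic curves}, J. Amer. Math. Soc. 19 (2006); arXiv:math/0406330.
\end{thebibliography}

\end{document}
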